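\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Necessary and sufficient conditions for the sharp $L^p$-Moser inequality on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule\medskip
\noindent{\bf Abstract}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge2$, let $p>1$ and $r=\frac{p(n+p)}n$. We ask for which metrics $g$ and which $\tau>0$ the optimal Moser inequality
\[
\Big(\int_M|u|^r dv_g\Big)^{\frac\tau p}\le\Big(A(p,n)^{\frac\tau p}\Big(\int_M|\nabla_gu|^pdv_g\Big)^{\frac\tau p}+B\Big(\int_M|u|^pdv_g\Big)^{\frac\tau p}\Big)\Big(\int_M|u|^pdv_g\Big)^{\frac\tau n}
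\]
holds. It is known for smooth $g$ and $1\le\tau\le\min\{p,2\}$. For smooth metrics we find a necessary and sufficient curvature condition, for every $\tau$ if $p\le2$, and for $\tau$ below an explicit number larger than $2n+2$ if $p>2$. For Lipschitz metrics and $\tau=2$, the inequality holds if and only if the distributional scalar curvature is bounded above. We also show that extremal functions may fail to exist when $\tau=2$.
\medskip\hrule

\section{Introduction}

The inequality studied here goes back to Moser's iteration method. Let $n\ge2$, $p>1$, $p'=\frac p{p-1}$ and $r=\frac{p(n+p)}n$. The \emph{Euclidean best constant} $A(p,n)$ is the least $A$ such that
\[
\int_{\R^n}|u|^rdx\le A\int_{\R^n}|\nabla u|^pdx\,\Big(\int_{\R^n}|u|^pdx\Big)^{\frac pn}\qquad\text{for all }u\in W^{1,p}(\R^n).
\]
Now let $(M,g)$ be a closed (compact, without boundary) Riemannian manifold of dimension $n$, and let $\tau>0$. We say that the \emph{optimal Moser inequality} $(M_\tau)$ holds if, for some $B$ and all $u\in H^{1,p}(M)$,
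\begin{gather}
\|u\|_r^{\frac{r\tau}p}\le\Big(A(p,n)^{\frac\tau p}\|\nabla_gu\|_p^\tau+B\|u\|_p^\tau\Big)\|u\|_p^{\frac{p\tau}n}.\tag{$M_\tau$}
\end{gather}
Concentrating functions show that the first constant cannot be lowered. The least $B$ is the \emph{second optimal constant} $B_{opt}$, and a non-zero function giving equality with $B=B_{opt}$ is \emph{extremal}. The statement $(M_\tau)$ becomes stronger as $\tau$ increases.

Alves and Ceccon \cite{AC} proved $(M_\tau)$ for smooth $g$ and $1\le\tau\le\min\{p,2\}$, and obtained extremals for $\tau<\min\{p,2\}$. This extended work of Brouttelande \cite{Br}, Ceccon and Montenegro \cite{CM} and Chen and Sun \cite{CS}; see also \cite{CD}. Positive scalar curvature is a known obstruction to exponents above $2$ in inequalities of this type \cite{CM}. For $p=2$ and other Gagliardo--Nirenberg families, Cheng \cite{Ch} derived fourth order obstructions from test functions. Our aim is to find conditions that are both necessary and sufficient.

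Let $\alpha$ be the positive root of $(p-1)\alpha(\alpha+n-p')=2n$. Then $\alpha\ge p'$ if $p\le2$, and $p'-1<\alpha<p'$ if $p>2$. Put
\[
\tau_*=\infty\quad\text{if }p\le2,\qquad\tau_*=\frac{2(n+p')}{p'-\alpha}>2n+2\quad\text{if }p>2 .
\]
A \emph{local invariant of weight $k$} is an $O(n)$-invariant polynomial in the tensors $\nabla^iRm$ that is homogeneous of degree $k$ when $\nabla^iRm$ is given degree $i+2$. We write $\Delta=\dv\nabla$.

\begin{mainthm}\label{T1}
Let $n\ge2$, $p>1$ and $6\le T<\tau_*$. There are local invariants $a_j$ of weight $2j$, for $2\le2j<T$, depending only on $n,p,T$, with the following property. For every smooth closed $(M,g)$ of dimension $n$ and every $0<\tau\le T$, the inequality $(M_\tau)$ holds if and only if there is $C$ such that
\begin{equation}\label{crit}
\sum_{2j<\tau}a_j(x)\,t^{2j}\le Ct^\tau\qquad\text{for all }x\in M,\ 0<t\le1 .
\end{equation}
Moreover $a_1=\kappa\Scal$ and $a_2=\kappa_1(|Rm|^2+6\Delta\Scal)+\kappa_2|Ric|^2+\kappa_3\Scal^2$, with $\kappa,\kappa_1>0$.
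\end{mainthm}

The $a_j$ are computed by solving linear ordinary differential equations. Optimizing in $t$, we obtain for every $p>1$:
\begin{itemize}
\item if $\tau\le2$, then $(M_\tau)$ always holds;
\item if $2<\tau\le4$, it holds exactly when $\Scal\le0$;
\item if $4<\tau\le6$, it holds exactly when $\Scal\le-c\,(a_2)_+^{(\tau-2)/(\tau-4)}$ for some $c>0$.
\end{itemize}
For $p\le2$, which includes Moser's own case $p=2$, the theorem covers every exponent. It covers the classical choice $\tau=p$ whenever $p\le2n+2$. We do not obtain a criterion for $p>2$ and $\tau\ge\tau_*$: there our corrections to the Euclidean extremal become too singular at its maximum point.

We next remove the smoothness of the metric. For $1<s\le2$, we say that $g$ is \emph{of class $\mathcal C^s$} if $g\in C^{1,s-1}$. For $0<s\le1$, this means that $g\in C^0\cap W^{1,2}$ and that $\int_{B_\rho}|\partial g|^2\le C\rho^{n+2s-2}$ for all balls in the charts of a finite atlas; by Morrey's theorem $g$ is then $C^{0,s}$. Thus $\mathcal C^1$ is the Lipschitz class, and $W^{1,n/(1-s)}\subset\mathcal C^s$ for $s<1$.

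One integration by parts writes $\int\Scal_g\varphi\,dv_g$, locally, as an integral of terms $\partial g*\partial\varphi$ and $\partial g*\partial g\,\varphi$ with coefficients smooth in $g$. This defines the distribution $\langle\Scal_g,\varphi\rangle$ for all these metrics (see Lee and LeFloch \cite{LL}). Fix a smooth background metric $\bar g$. Let $\mathcal F_t$ be the set of positive $\varphi\in C^2(M)$ with $t|\bar\nabla\varphi|+t^2|\bar\nabla^2\varphi|\le\varphi$.

\begin{mainthm}\label{T2}
Let $M$ be closed, $g$ of class $\mathcal C^s$, $p>1$ and $0<\tau\le2s$. Then $(M_\tau)$ holds if and only if there is $C$ such that
\begin{gather}
\langle\Scal_g,\varphi\rangle\le Ct^{\tau-2}\int_M\varphi\,dv_g\qquad\text{for all }0<t\le1,\ \varphi\in\mathcal F_t.\tag{$S_\tau$}
\end{gather}
This condition is automatic for $\tau\le s$. For $\tau=2$ it says that $\Scal_g$ is bounded above as a distribution, and for $\tau>2$ that $\Scal_g\le0$.

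The range $\tau\le2s$ is optimal when $n\ge3$ and $\frac12<s\le2$: the $n$-torus carries a metric of class $\mathcal C^s$ with $\Scal_g\le0$ for which $(M_\tau)$ fails for every $\tau>2s$.
\end{mainthm}

In particular, \emph{a Lipschitz metric satisfies $(M_2)$ if and only if its scalar curvature is bounded above}, whatever the value of $p$. The proof also shows that a complete smooth manifold with Ricci curvature bounded below and positive injectivity radius satisfies $(M_2)$ if and only if $\sup\Scal<\infty$. For Sobolev inequalities under Ricci bounds, see \cite{MNQ}.

Finally we turn to extremal functions. Let $S^*$ be the least constant with $\Scal_g\le S^*$, and put
\[
b=\frac{2\kappa(n+p)}{np}\Big(\frac np\,A(p,n)\Big)^{\frac2p}.
\]

\begin{mainthm}\label{T3}
Let $M$ be closed, $g$ of class $\mathcal C^s$ and $p>1$.

{\rm(a)} If $(M_{\tau'})$ holds, then $(M_\tau)$ has an extremal function for every $\tau<\tau'$.

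{\rm(b)} If $s>1$, $S^*<\infty$ and $\tau=2$, then $B_{opt}\ge bS^*$. If this inequality is strict, an extremal function exists.

{\rm(c)} Every closed manifold carries a smooth metric for which $(M_2)$ has no extremal function.
\end{mainthm}

By (c), the strict inequality on $\tau$ in \cite[Theorem 2]{AC} cannot be relaxed when $p\ge2$. Alternatives like (b) are familiar for smooth metrics. In particular, as reported in \cite{MS}, Ceccon, Dur\'an and de Godoi have related the second Gagliardo--Nirenberg constant to the scalar curvature.

Several ideas in the proofs are borrowed. We use the concentration-compactness method of Lions \cite{Li} and an oscillation argument for nondegeneracy known for $p=2$ \cite{CGNT}. We also use the compactness method of Bianchi and Egnell \cite{BE}, with a nonlinear distance of the kind used by Figalli and Zhang \cite{FZ}. The reduction to a function on $M$ is in the Lyapunov--Schmidt tradition; compare \cite{MP} for $p=2$ and \cite{Na} for the isoperimetric problem.

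\section{Proof of Theorem \ref{T1}}

The argument has six steps. The first four also serve for Theorem \ref{T2}.

- In section 2.1 we restate $(M_\tau)$ as an estimate for a least energy.

- In section 2.2 we study the Euclidean minimizer and prove that it is nondegenerate.

- In section 2.3 we show that approximate solutions are approximate minimizers.

- In section 2.4 we prove that almost minimizing functions concentrate in one chart.

- In section 2.5 we construct approximate solutions of high order.

- In section 2.6 we expand their energy and conclude.

\subsection{The minimization problem associated with the inequality}

For a metric $G$ put
\[
N_G(u)=\int(|\nabla u|_G^p+|u|^p)\,dv_G,\quad D_G(u)=\int|u|^rdv_G,\quad J_G=N_G/D_G^{p/r},\quad\mu(G)=\inf J_G .
\]
For the Euclidean metric $\delta$ on $\R^n$ we omit the subscript and call the infimum $\mu_0$. The central quantity is
\[
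E(t)=1-\mu(t^{-2}g)/\mu_0 .
\]
Let $K=A(p,n)^{1/p}$, $q=\frac{np}{n+p}$, $X=\|\nabla_gu\|_p/\|u\|_p$ and $Y=(\|u\|_r/\|u\|_p)^{r/p}$. Then $(M_\tau)$ reads $Y^\tau\le K^\tau X^\tau+B$, and $J_{t^{-2}g}(u)=(1+(tX)^p)(tY)^{-q}$. The function $\Phi(\xi)=(1+\xi^p)\xi^{-q}$ has its only minimum at $\xi_0=(n/p)^{1/p}$. By scaling, $\mu_0=K^{-q}\Phi(\xi_0)$. Hence, for $X>0$,
\begin{equation}\label{JXY}
\frac{J_{t^{-2}g}(u)}{\mu_0}=\frac{\Phi(tX)}{\Phi(\xi_0)}\Big(\frac{KX}Y\Big)^q,\qquad Y\le KX\big(1-E(\xi_0/X)\big)^{-1/q}.
\end{equation}

\begin{lemma}\label{L1}
Assume $\mu(g)>0$, as is the case on a closed manifold. Then $(M_\tau)$ holds if and only if $E(t)\le Ct^\tau$ for small $t$.
\end{lemma}

\begin{proof}
If $E(t)\le Ct^\tau$, then \eqref{JXY} bounds $Y^\tau-K^\tau X^\tau$ for large $X$. For bounded $X$, $Y$ is bounded because $\mu(g)>0$.

Conversely, assume $(M_\tau)$ and let $J_{t^{-2}g}(u)<\mu_0$. Then $tY\ge c$, so $(KX/Y)^\tau\ge1-Ct^\tau$. Now \eqref{JXY} gives $J_{t^{-2}g}(u)\ge\mu_0(1-Ct^\tau)$.
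\end{proof}

\subsection{The Euclidean ground state}

Let $m=\mu_0^{r/(r-p)}$. Since $r$ is subcritical, $\mu_0$ is attained. A nonnegative minimizer with $D=m$ has $N=m$ and solves
\begin{equation}\label{gs}
-\dv(|\nabla U|^{p-2}\nabla U)+U^{p-1}=U^{r-1}.
\end{equation}
Its symmetric decreasing rearrangement is again a minimizer, and so is $C^1$ and positive by regularity theory and the strong maximum principle. Equation \eqref{gs} has only one positive radial $C^1$ solution tending to zero, by \cite{ST} for $p<n$ and \cite{PS} for $p\ge n$. We call it $U$, and write $\rho=|y|$, $\bar\rho=\min\{\rho,1\}$.

The function $P=\frac{p-1}p|U'|^p+\frac1rU^r-\frac1pU^p$ is integrable on $\R^n$ and satisfies $P'=-\frac{n-1}\rho|U'|^p$. So $P$ decreases to $0$, and $U(0)>1$. We also have
\[
|U'|^{p-1}=\rho^{1-n}\int_0^\rho(U^{r-1}-U^{p-1})\,x^{n-1}dx .
\]
This formula where $U\ge1$, and $P\ge0$ where $U<1$, give $U'<0$ for $\rho>0$. Since $\nabla U\neq0$ a.e., the equality case of the P\'olya--Szeg\H o inequality \cite{BZ} shows that every nonnegative minimizer with $D=m$ is a translate of $U$.

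As $P$ and $U$ decrease, $P\le\frac C\rho U\sup_{[\rho,\infty)}|U'|^{p-1}\le\frac C\rho(P+U^p)$. Thus $P=o(U^p)$ at infinity. Together with the equation, these facts give
\begin{equation}\label{asy}
|U'|^{p-1}\asymp\bar\rho\,U^{p-1},\quad|U''|\le C\frac{|U'|}{\bar\rho},\quad\lim_{\rho\to0}\frac{\rho U''}{U'}=p'-1,\quad\lim_{\rho\to\infty}\frac{-U'}U=\sigma:=(p-1)^{-1/p}.
\end{equation}
Define
\[
\psi(\rho)=\frac p{2m(n-1)}\int_\rho^\infty xP(x)\,dx,\qquad\kappa=\int_{\R^n}\psi\,dy .
\]
Then $\psi\in C^2(\R^n)$, $\psi\asymp U^p$ and $|\nabla\psi|+|\nabla^2\psi|\le C\psi$. Comparing radial and tangential components, we find
\[
\nabla^2\psi-(\Delta\psi)\delta=\frac p{2m}\Big(|\nabla U|^{p-2}\nabla U\otimes\nabla U-\Big(\frac{|\nabla U|^p+U^p}p-\frac{U^r}r\Big)\delta\Big).
\]
The right side is minus the derivative of $\log J_G(U)$ with respect to $G$ at $\delta$. So, for $|h|\le\frac12$,
\begin{equation}\label{first}
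\frac{J_{\delta+h}(U)}{\mu_0}=1-\int(\partial_{ij}\psi-\delta_{ij}\Delta\psi)h_{ij}\,dy+O\Big(\int|h|^2U^pdy\Big).
\end{equation}

Put $w=|U'|^{p-2}$ and $Z=(p-1)U^{p-2}-(r-1)U^{r-2}$. Near the origin $w\asymp\rho^{2-p'}$. On the space $H$ of $\phi\in H^1_{loc}(\R^n\setminus\{0\})$ with $\int(w|\nabla\phi|^2+U^{p-2}\phi^2)<\infty$, consider
\[
Q(\phi)=\int w\big(|\nabla\phi|^2+(p-2)(\partial_\rho\phi)^2\big)+Z\phi^2 .
\]
Let $\mathcal L$ be the corresponding operator, which is the linearization of \eqref{gs}. Fix a non-zero $\zeta\ge0$ in $C_c^\infty(0,\infty)$, and set $\zeta_i=\zeta(\rho)y_i$.

\begin{lemma}\label{L2}
If $\phi\in H$, $Q(\phi)\le0$ and $\int U^{r-1}\phi=\int\zeta_i\phi=0$ for all $i$, then $\phi=0$.
\end{lemma}

\begin{proof}
Expand $\phi$ in spherical harmonics. A component $v(\rho)$ of degree $\ell$ contributes
\[
Q_\ell(v)=\int_0^\infty\big((p-1)wv'^2+(\Lambda_\ell w\rho^{-2}+Z)v^2\big)\rho^{n-1}d\rho,\qquad\Lambda_\ell=\ell(\ell+n-2).
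\]
We show that each non-zero component contributes a positive amount.

Let $\ell\ge1$. Since $\int wv^2\rho^{n-3}d\rho<\infty$, we can approximate $v$ by functions compactly supported in $(0,\infty)$. Differentiating \eqref{gs} shows that $U'$ solves the equation of $Q_1$. Picone's identity and Fatou's lemma then give
\[
Q_1(v)\ge(p-1)\int_0^\infty|U'|^p\,|(v/U')'|^2\rho^{n-1}d\rho .
\]
So $Q_\ell(v)>0$ unless $v=0$, or $\ell=1$ and $v=cU'$. In the last case $\int\zeta_i\phi=0$ forces $c=0$.

Let $\ell=0$. Smooth compactly supported radial functions that are constant near $0$ are dense in the radial part of $H$: truncate $v$, replace it by $v(\max\{\rho,\ep\})$, cut off at infinity and mollify. The minimality of $U$ therefore gives $Q\ge0$ on the radial hyperplane $H_0=\{\int U^{r-1}v=0\}$. By \eqref{asy}, $U$ and $\rho U'$ belong to $H$. Equation \eqref{gs} and its dilations give, for radial $v$,
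\begin{equation}\label{two}
Q(U,v)=(p-r)\int U^{r-1}v,\qquad Q(\rho U',v)=p\int(U^{r-1}-U^{p-1})v .
\end{equation}
Suppose that $0\ne v\in H_0$ and $Q(v)=0$. Then $Q(v,\cdot)$ vanishes on $H_0$ and on $U$, hence on all radial functions. So $\mathcal Lv=0$ for $\rho>0$, the zeros of $v$ are simple, and $\int U^{p-1}v=0$.

If $v$ had two zeros $\rho_1<\rho_2$, then $Q$ would vanish on the plane spanned by $v1_{(0,\rho_1)}$ and $v1_{(\rho_1,\rho_2)}$. This plane contains a non-zero element of $H_0$. That element would also solve the equation while vanishing for $\rho>\rho_2$, which is impossible. Hence $v$ changes sign exactly once, at some $\rho_1$. But then $\int U^{p-1}(U^{r-p}-U(\rho_1)^{r-p})v\ne0$, a contradiction.
\end{proof}

\subsection{Comparison with approximate solutions}

Let $G$ be a measurable metric on $\R^n$ and $\omega\ge0$ a function. We say that $W$ \emph{has defect $\omega$} if there are constants $\lambda,c_i$ and $F,f$ with $|F|\le\omega|\nabla U|^{p-1}$, $|f|\le\omega U^{p-1}$, such that for all $\varphi\in C_c^\infty(\R^n)$
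\begin{equation}\label{def}
\int\big(|\nabla W|_G^{p-2}\langle\nabla W,\nabla\varphi\rangle_G+(W^{p-1}-\lambda W^{r-1})\varphi\big)dv_G=\int\Big(F\cdot\nabla\varphi+f\varphi+\sum c_i\zeta_i\varphi\Big)dy .
\end{equation}
Put $\|\omega\|_*=(\int\omega^{p'}U^p)^{1/p'}$ if $p\le2$, and $\|\omega\|_*=(\int\omega^2|\nabla U|^p)^{1/2}$ if $p>2$.

\begin{lemma}\label{L3}
There are $\ep_0,C>0$, depending only on $n,p$, with the following property. Suppose that $W$ has defect $\omega$, that $u\ge0$, and that
\begin{equation}\label{close}
|G-\delta|\le\ep_0,\quad|W-U|\le\ep_0U,\quad|\nabla W-\nabla U|\le\ep_0|\nabla U|,\quad\|u-U\|_{W^{1,p}}\le\ep_0,
\end{equation}
\begin{equation}\label{orth}
\int W^{r-1}(u-W)\,dv_G=0,\qquad\int\zeta_i(u-W)\,dy=0\quad(1\le i\le n).
\end{equation}
Then $J_G(u)\ge J_G(W)-C\|\omega\|_*^2$.
\end{lemma}

\begin{proof}
Let $\phi=u-W$ and
\[
\cN=\int(|\nabla U|+|\nabla\phi|)^{p-2}|\nabla\phi|^2+(U+|\phi|)^{p-2}\phi^2 .
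\]
This tends to $0$ with $\ep_0$. Write $N_G(u)=N_G(W)+N_G'(W)\phi+\cR_p$ and, using \eqref{orth}, $D_G(u)=D_G(W)+\cR_r$. Here $\cR_p,\cR_r$ are integrals of first order Taylor remainders. For every $k>1$, the remainder of $|a+b|^k$ at $a$ is comparable to $(|a|+|b|)^{k-2}|b|^2$. In particular $\cR_p\ge c\cN$.

Split $\phi=\phi^\flat+\phi^\sharp$ with $\phi^\flat=\min\{\phi,U\}$. Since $u\ge0$, we have $|\phi^\flat|\le2U$. On $\{\phi>U\}$ we have $|\nabla U|+U\le C\phi$. It follows that
\begin{equation}\label{split}
\int U^{p-2}(\phi^\flat)^2+\int U^{r-1}\phi^\sharp+\|\phi^\sharp\|_{W^{1,p}}^p\le C\cN,\qquad\int(\phi^\sharp)^r\le C\cN^{r/p}.
\end{equation}
The integrand of $\cR_r$ is at most $CU^{r-2}(\phi^\flat)^2+C(\phi^\sharp)^r$, so $0\le\cR_r\le C\cN$. We claim that, for small $\ep_0$,
\begin{equation}\label{coer}
\cR_p-\tfrac pr\cR_r\ge c\cN .
\end{equation}

Otherwise there is a sequence of data with $\ep_0\to0$ and $\limsup(\cR_p-\frac pr\cR_r)/\cN\le0$. By H\"older's inequality, $\phi/\sqrt\cN$ is bounded in $W^{1,p}$ if $p<2$. If $p\ge2$, it is bounded in $W^{1,2n/(n+1)}_{loc}$, because $1/w\in L^n_{loc}$. Pass to a limit $\hat\phi$, weak and almost everywhere. Then also $\phi^\flat/\sqrt\cN\to\hat\phi$ a.e.

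The last convergence holds in $L^2_{loc}$. For $p\ge2$ this follows from Rellich's theorem. For $p<2$, the function $|\phi^\flat||\nabla\phi^\flat|$ is bounded by a multiple of the integrand of $\cN$, as one sees by separating the cases $|\nabla\phi^\flat|\le1$ and $|\nabla\phi^\flat|>1$. So $(\phi^\flat)^2/\cN$ is bounded in $W^{1,1}$, and hence compact in $L^1_{loc}$.

Since $U^{r-p}\to0$ at infinity, \eqref{split} now gives convergence in $L^2(U^{r-2}dy)$. Thus $\hat\phi$ satisfies the orthogonality conditions of Lemma \ref{L2}, and dominated convergence yields
\[
\tfrac pr\cR_r/\cN\to\tfrac p2(r-1)\int U^{r-2}\hat\phi^2 .
\]
The gradient part of the integrand of $\cR_p/\cN$ is a nonnegative convex function of $\xi=\nabla\phi/\sqrt\cN$. It converges with its $\xi$-derivative to $\frac p2w(|\xi|^2+(p-2)\xi_\rho^2)$, locally uniformly in $\xi$ and $y\ne0$. Bound it below by its tangent plane at an arbitrary bounded vector field, pass to the limit, and take the supremum over such fields. With Fatou's lemma for the remaining part, this shows that $\hat\phi\in H$ and
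\[
\liminf\cR_p/\cN\ge\tfrac p2Q(\hat\phi)+\tfrac p2(r-1)\int U^{r-2}\hat\phi^2 .
\]
Hence $Q(\hat\phi)\le0$, and $\hat\phi=0$ by Lemma \ref{L2}. Then $\cR_r=o(\cN)$, which contradicts $\cR_p\ge c\cN$. This proves \eqref{coer}.

Next, $\int(|F||\nabla\phi|+|f\phi|)\le C\|\omega\|_*\sqrt\cN$. For $p\le2$ this follows from $\|\phi\|^2_{W^{1,p}}\le C\cN$. For $p>2$ use the Cauchy--Schwarz inequality, \eqref{asy} and Hardy's inequality
\[
\int_{B_1}\rho^{-p'}\phi^2\le C\int_{B_2}(\rho^{2-p'}|\nabla\phi|^2+\phi^2),
\]
which is valid because $p'<n$. We may assume $\|\omega\|_*<\infty$, so by density we may take $\varphi=\phi$ in \eqref{def}. With \eqref{orth} this gives $|N_G'(W)\phi|\le C\|\omega\|_*\sqrt\cN$.

Finally, $N_G(W)$ and $D_G(W)$ equal $m+O(\ep_0)$, and $(1+x)^{p/r}\le1+\frac prx$. Therefore
\[
\frac{J_G(u)}{J_G(W)}-1\ge\frac{c\cN-C\|\omega\|_*\sqrt\cN}{1+\frac pr\cR_r/D_G(W)}\ge-C\|\omega\|_*^2 .\qedhere
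\]
\end{proof}

\noindent{\bf Centering.} We shall arrange \eqref{orth} as follows. Suppose that $G_k^z,W_k^z,u_k^z$ depend continuously on $z$ near $0\in\R^n$. Suppose also that, uniformly in $z$, we have $G_k^z\to\delta$ in $L^\infty$, and $W_k^z\to U$, $u_k^z\to U(\cdot+z)$ in $W^{1,p}$. Choose $\theta_k(z)>0$ so that $\theta_k(z)u_k^z$ satisfies the first condition in \eqref{orth}. The maps $z\mapsto\big(\int\zeta_i(\theta_ku_k^z-W_k^z)\big)_i$ converge uniformly to a positive function times $\big(\int\zeta_iU(\cdot+z)\big)_i$, which has a nondegenerate zero at $0$. By degree theory they have zeros $z_k\to0$, and then $\theta_k(z_k)\to1$.

\subsection{$L^r$-concentration}

Call a manifold $(M,G)$, compact or not, \emph{$\ep$-flat} if each point is the origin of a given chart onto $B_L$, where $L=\ep^{-1/3}$, in which $h=G-\delta$ satisfies
\[
|h|\le\ep(1+|y|)^2,\qquad\int_{B_R}|\partial h|^2\le\ep^2R^{n+2}\quad(1\le R\le L).
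\]
In such a chart we extend $G$ by $\delta$ outside $B_L$, so that $|G-\delta|\le4\ep^{1/3}$ on $\R^n$. Fix a smooth cutoff $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi_L=\chi(4|y|/L)$. If $W$ is a fixed translate of $U$, or is as in \eqref{close}, exponential decay gives
\begin{equation}\label{upper}
\mu(G)\le J_G(\chi_LW)\le J_G(W)+Ce^{-cL}.
\end{equation}

\begin{lemma}\label{L4}
Let $(M_k,G_k)$ be $\ep_k$-flat with $\ep_k\to0$, and let $A>0$. Along a subsequence there are charts, and functions $u_k\ge0$ supported in $B_{L_k/2}$, such that $J_{G_k}(u_k)\le\mu(G_k)+O(\ep_k^A)$ and $u_k\to U(\cdot-z_*)$ in $W^{1,p}(\R^n)$. Here $|z_*|<R_0$, with $R_0$ depending only on $n,p$.
\end{lemma}

\begin{proof}
We drop the index $k$. Cover $M$ by coordinate balls $B_2$ with bounded overlap. The Sobolev inequality on these balls gives, for all $u$,
\[
D_G(u)\le C\sup\Big(\int_{B_2}|u|^r\Big)^{1-p/r}N_G(u).
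\]
With \eqref{upper} we get $c\le\mu(G)\le\mu_0+o(1)$. Take $u\ge0$ with $D_G(u)=m$ and $J_G(u)\le\mu(G)+\ep^A$, and a chart in which $\int_{B_2}u^r\ge c$. Along a subsequence $u\to v$ weakly in $W^{1,p}_{loc}$ and strongly in $L^r_{loc}$. Write $D(v)=am$, so that $0<a\le1$.

Let $e(R)$ be the part of $N_G(u)$ outside $B_R$. Let $\eta_R$ be a cutoff with bounded gradient, equal to $1$ on $B_R$ and to $0$ outside $B_{R+1}$. Then
\[
N_G(\eta_Ru)+N_G((1-\eta_R)u)\le N_G(u)+C(e(R)-e(R+1)).
\]
We may assume that $e(R)$ converges for every integer $R$. Apply the definition of $\mu(G)$ to both terms on the left, let $k\to\infty$, and then let $R\to\infty$. We find $a^{p/r}+(1-a)^{p/r}\le1$, so $a=1$. Hence $v=U(\cdot-z_*)$ and $N_G(u)\to N(v)$. The bound $\int_{B_2}v^r\ge c$ controls $|z_*|$. Also, $e(R_1)$ is as small as we wish if $R_1$, and then $k$, is large.

The integral of $u^r$ outside $B_R$ is at most $D_G((1-\eta_{R-1})u)\le Ce(R-1)^{r/p}$. So, for $R_1+1\le R\le L/2$, the inequality $J_G(\eta_Ru)\ge\mu(G)$ gives
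\[
e(R+1)\le e(R)\le C\big(e(R-1)-e(R+1)\big)+\tfrac12e(R-1)+C\ep^A .
\]
By iteration $e(R)\le Ce^{-cR}+C\ep^A$. We take $u_k=\eta_{L/2-1}u$. It converges strongly by uniform convexity.
\end{proof}

\subsection{Construction of approximate solutions}

Choose $d>\max\{p'-\alpha,0\}$ such that $dT<2(n+p')$ if $p>2$, and $dTp'<1$ if $p\le2$. This is where $T<\tau_*$ is used. Changing $d$ slightly, we may assume that no number $p'-jd/2$ with $j\ge2$ is a root of one of the equations
\begin{equation}\label{ind}
(p-1)a(a+n-p')=\Lambda_\ell,\qquad\ell\ge0 .
\end{equation}
Choose $0<\nu<\sigma/(Tp')$ and put $\varpi=\rho^{-d/2}+e^{\nu\rho}$. Then
\begin{equation}\label{integ}
\int\varpi^T|\nabla U|^p<\infty,\qquad\|\varpi^{T/2}\|_*<\infty,\qquad jd/2<n\ \text{ for }j<T/2 .
\end{equation}
A function or vector field is \emph{of finite type} if it is a polynomial in $y/\rho$ whose coefficients are continuous functions of $\rho>0$.

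\begin{lemma}\label{L5}
Let $2\le j<T/2$. Let $F,f$ be of finite type, with $|F|\le C\varpi^j|\nabla U|^{p-1}$ and $|f|\le C\varpi^jU^{p-1}$. Then there are constants $\lambda,c_i$ and a function $V$, with $V$ and $\nabla V$ of finite type, such that
\begin{equation}\label{lin}
\mathcal LV=-\dv F+f+\lambda U^{r-1}+\sum c_i\zeta_i\ \text{ in }\mathcal D'(\R^n),\qquad|\nabla V|+|V|/\bar\rho\le C\varpi^j|\nabla U| .
\end{equation}
The solution can be chosen to depend linearly and $O(n)$-equivariantly on $(F,f)$.
\end{lemma}

\begin{proof}
It suffices to solve the equation away from the origin, because the fluxes are $O(\rho^{1-jd/2})$ there and $jd/2<n$. Without the multipliers, a component $v$ of degree $\ell$ must satisfy
\[
(p-1)wv'=\Theta+F_0,\qquad\rho^{1-n}(\rho^{n-1}\Theta)'=(\Lambda_\ell w\rho^{-2}+Z)v-f_0 .
\]
Here $F_0,f_0$ obey the same bounds as $F,f$; by \eqref{asy}, the tangential part of $F$ can be included in $f_0$.

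We use Perron's classical results on systems $x'=A(s)x+B(s)$ in which $A(s)$ converges, as $s\to\infty$, to a matrix with real eigenvalues (see \cite{Co}). The homogeneous system has a basis of solutions whose exponential rates are these eigenvalues. If $B=O(e^{\gamma s})$ and $\gamma$ is not an eigenvalue, there is a solution which is $O(e^{\gamma s})$.

Near $0$, use the variable $\log\rho$ and the unknown $(v,\rho\Theta/w)$. By \eqref{asy}, the limiting eigenvalues are the roots of \eqref{ind}, and the source is $O(\rho^{p'-jd/2})$. Near infinity, use the variable $\rho$ and the unknown $(v/U,\Theta/U^{p-1})$. The eigenvalues are $0$ and $p\sigma$, and the source is $O(e^{j\nu\rho})$. So near each end there is a solution with the bound in \eqref{lin}. After cutting these off and subtracting them, we may assume that the source has compact support in $(0,\infty)$.

If $\ell=1$, add a multiple of $\rho\zeta$ to make the source orthogonal to $U'$. The solution that vanishes near $0$ is then a multiple of $U'$ near infinity, and we are done.

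If $\ell\ne1$, let $v_\infty$ be the homogeneous solution with rate $0$ at infinity. For $\ell\ge2$, let $v_0$ be the homogeneous solution of size $\rho^{a+o(1)}$ at $0$, where $a$ is the positive root of \eqref{ind}. Note that $a\ge\alpha>p'-jd/2$ and $2a>p'-n$. For $\ell=0$, let $v_0$ solve the Volterra problem
\[
v_0(0)=1,\qquad(p-1)w\rho^{n-1}v_0'=\int_0^\rho Zv_0\,x^{n-1}dx,
\]
so that $v_0'=O(\rho^{p'-1})$.

If $v_0$ and $v_\infty$ were proportional, they would define an element of $H$. By the density statements in the proof of Lemma \ref{L2}, it would lie in the kernel of $Q$. This is excluded by that lemma and \eqref{two}. Variation of parameters therefore gives a solution proportional to $v_0$ near $0$ and to $v_\infty$ near infinity. For $\ell\ge2$ it satisfies the required bound. For $\ell=0$ it does so after we subtract a multiple of $U$, which only changes $\lambda$.

Finally, fix for each $\ell$ a linear choice of solution, and use it for all harmonics of degree $\ell$. This gives equivariance.
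\end{proof}

Let $g$ be smooth. In rescaled normal coordinates, $t^{-2}g$ is $Ct^2$-flat. At $x\in M$ it has the form $G(y)=g(ty)\sim\delta+\sum_{j\ge2}t^jh_j(y)$. Each $h_j$ is a polynomial of degree $j$ in $y$ whose coefficients are curvature polynomials of weight $j$.

Insert $W=U+\sum t^jV_j$ and $\lambda=1+\sum t^j\lambda_j$, with $2\le j<T/2$, into
\[
\mathcal A=\sqrt{\det G}\,|\nabla W|_G^{p-2}G^{-1}\nabla W,\qquad\mathcal B=\sqrt{\det G}\,(W^{p-1}-\lambda W^{r-1}).
\]
Let $\mathcal A_j,\mathcal B_j$ be the Taylor coefficients in $t$ at a fixed $y\ne0$. We require $-\dv\mathcal A_j+\mathcal B_j\in\operatorname{span}\{\zeta_i\}$ for $j<T/2$. This holds for $j=0,1$.

For $j\ge2$ it is an equation \eqref{lin} for $V_j$. Its sources $F/|\nabla U|^{p-1}$ and $f/U^{p-1}$ are polynomials of weight $j$ in the $h_i$ and in the earlier $\nabla V_i/|\nabla U|$, $V_i/U$, $\lambda_i$, with bounded coefficients of finite type. So Lemma \ref{L5} applies inductively. Each $V_j$ is an equivariant curvature polynomial of weight $j$, and its bounds are uniform in $x$.

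Now fix a small $c_0>0$ and define
\[
W_{x,t}=U+\chi(t\varpi/c_0)\sum_{2\le j<T/2}t^jV_j .
\]
The gradient of the cutoff is $O(1/\bar\rho)$, so $W_{x,t}$ satisfies \eqref{close}. Also $W_{x,t}\to U$ in $W^{1,p}$ as $t\to0$.

Where $t\varpi\le c_0$, the $k$-th $t$-derivatives of $\mathcal A$ and $\mathcal B$ are $O(\varpi^k|\nabla U|^{p-1})$ and $O(\varpi^kU^{p-1})$. Taylor's formula then gives
\[
\Big|\mathcal A-\sum_{j<T/2}t^j\mathcal A_j\Big|\le C(t\varpi)^{T/2}|\nabla U|^{p-1},\qquad\Big|\mathcal B-\sum_{j<T/2}t^j\mathcal B_j\Big|\le C(t\varpi)^{T/2}U^{p-1},
\]
with $\mathcal A,\mathcal B$ evaluated at $W_{x,t}$. Where $t\varpi\ge c_0$, each term on the left satisfies these bounds separately. Thus $W_{x,t}$ has defect $\omega=C(t\varpi)^{T/2}$, and $\|\omega\|_*^2\le Ct^T$ by \eqref{integ}.

\subsection{Conclusion of the proof of Theorem \ref{T1}}

Consider the difference between the integrands of $N_G(W_{x,t})$ and $N_G(U)$. Since $\bar\rho\,U^{p-1}\le C|\nabla U|^{p-1}$, it is $O(|\nabla U|^p)$ everywhere. Where $t\varpi\le c_0$, its $k$-th $t$-derivative is $O(\varpi^k|\nabla U|^p)$. As above, it differs from its Taylor terms of degree less than $T$ by at most $C(t\varpi)^T|\nabla U|^p$, which is integrable by \eqref{integ}. The same holds for $D_G$. The quantities $N_G(U)$ and $D_G(U)$ have expansions to all orders, by exponential decay.

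It follows that $J_G(W_{x,t})$ has an expansion whose $k$-th coefficient is a local invariant of weight $k$. Invariance under $-I\in O(n)$ makes the odd coefficients vanish. This defines the $a_j$:
\begin{equation}\label{JW}
J_G(W_{x,t})/\mu_0=1-\sum_{2j<T}a_j(x)t^{2j}+O(t^T),\qquad\text{uniformly in }x .
\end{equation}
We claim that
\begin{equation}\label{Eexp}
E(t)=\max_{x\in M}\sum_{2j<T}a_j(x)t^{2j}+O(t^T).
\end{equation}
The inequality $\ge$ follows from \eqref{upper}. It suffices to prove $\le$ along a subsequence of any sequence $t_k\to0$. Take $u_k$ from Lemma \ref{L4}, with $A=T$. Read $u_k$ in the rescaled normal chart centered at the point with coordinates $z_*+z$, using the radially parallel frame. The transition maps are uniformly bi-Lipschitz and converge locally to translations, so centering applies. It gives points $x_k$ at which a multiple of $u_k$ and $W_{x_k,t_k}$ satisfy the hypotheses of Lemma \ref{L3}. Hence $\mu(t_k^{-2}g)\ge J_G(W_{x_k,t_k})-Ct_k^T$, and \eqref{Eexp} follows. Lemma \ref{L1} now gives the criterion \eqref{crit}.

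It remains to identify $a_1$ and $a_2$. Since $U$ solves \eqref{gs}, $V_j$ does not contribute to the coefficient of $t^j$ in \eqref{JW}. So \eqref{first} gives
\[
a_1=\int\psi\,\big(\partial_{ij}(h_2)_{ij}-\Delta\operatorname{tr}h_2\big)=\kappa\Scal .
\]
By the Gauss lemma $G^{-1}\nabla U=\nabla U$. Thus, up to order $t^4$, the metric enters \eqref{JW} only through $\sqrt{\det G}$, and $V_2$ depends only on $Ric$. The spherical mean of the fourth order term of $\sqrt{\det G}$ is \cite{Gr}
\[
\frac{-3|Rm|^2+8|Ric|^2+5\Scal^2-18\Delta\Scal}{360n(n+2)}\,\rho^4 .
\]
In $-a_2$ it is integrated against $\frac pm(|U'|^p-P)$, and $\int(|U'|^p-P)\rho^4dy=\frac5{n-1}\int P\rho^4dy>0$. All other contributions are quadratic in $Ric$. This proves Theorem \ref{T1}.\qed

\section{Proof of Theorem \ref{T2}}

\subsection{The least energy and the averaged scalar curvature}

\begin{lemma}\label{L6}
If $(M,G)$ is $\ep$-flat and $\ep$ is small, then
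\[
1-\mu(G)/\mu_0=\sup\,\langle\Scal_G,\chi_L\psi(\cdot-z)\rangle+O(\ep^2).
\]
The supremum is over the given charts and $|z|\le R_0$. The constants depend only on $n,p$.
\end{lemma}

\begin{proof}
For $\varphi\in C^2_c(B_L)$, the definition of the distribution $\Scal_G$ gives
\[
\langle\Scal_G,\varphi\rangle=\int(\partial_{ij}\varphi-\delta_{ij}\Delta\varphi)h_{ij}+O\Big(\int|h||\partial h||\partial\varphi|+|\partial h|^2|\varphi|\Big).
\]
With \eqref{first} and the decay of $\psi$, this yields
\[
J_G(U(\cdot-z))/\mu_0=1-\langle\Scal_G,\chi_L\psi(\cdot-z)\rangle+O(\ep^2).
\]
The inequality $\ge$ follows from \eqref{upper}. For the other one it again suffices to argue along a subsequence of any sequence of manifolds with $\ep\to0$. Apply Lemma \ref{L4} with $A=2$, and center by translating the chart, with $W=U$. The defect of $U$ is $\omega=C|h(\cdot+z)|$, and $\|\omega\|_*\le C\ep$. Lemma \ref{L3} gives $\mu(G)\ge J_G(U(\cdot-z))-C\ep^2$ for some $|z|\le R_0$.
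\end{proof}

Let $g$ be of class $\mathcal C^s$. At $x\in M$ take $\bar g$-normal coordinates, followed by a linear map making $g(x)=\delta$. If $s>1$, follow this by the quadratic map making $\partial g(x)=0$. In these charts $|g-\delta|\le C|y|^s$ and $\int_{B_\rho}|\partial g|^2\le C\rho^{n+2s-2}$, so $t^{-2}g$ is $Ct^s$-flat. Let $\psi_{x,z,t}$ be the function $\chi_L\psi(\cdot-z)$ in the rescaled chart at $x$. Lemma \ref{L6} becomes
\begin{equation}\label{Erough}
E(t)=t^{2-n}\sup_{x,z}\,\langle\Scal_g,\psi_{x,z,t}\rangle+O(t^{2s}).
\end{equation}

\subsection{The curvature condition}

Let $\mathfrak m(t)$ be the supremum of $\langle\Scal_g,\varphi\rangle_+/\int\varphi$ over $\mathcal F_t$. A function in $\mathcal F_t$ varies by a bounded factor on balls of radius $t$. So, for $s\le1$, the definitions of $\mathcal C^s$ and of $\Scal_g$ give
\begin{equation}\label{apr}
\mathfrak m(t)\le Ct^{s-2}.
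\end{equation}
The same bound holds for $s>1$: use a partition of unity at scale $t$ and, on each piece, the adapted chart, in which $|\partial g|\le Ct^{s-1}$. Thus $(S_\tau)$ is automatic for $\tau\le s$. Every positive $C^2$ function belongs to $\mathcal F_t$ for small $t$. This gives the stated meaning of $(S_\tau)$ for $\tau\ge2$.

\medskip\noindent{\bf Sufficiency.} We have $|\nabla\psi|+|\nabla^2\psi|\le C\psi$, and $\psi\le Ce^{-cL}$ where $\chi_L$ varies. Hence $\psi_{x,z,t}+t^{n+4}\in\mathcal F_{ct}$. Now $(S_\tau)$ and \eqref{Erough} give $E(t)\le Ct^\tau+Ct^{2s}$, and Lemma \ref{L1} applies.

\medskip\noindent{\bf Necessity for $\tau\le2$.} We may replace $s$ by $\min\{s,1\}$. Define
\[
\Pi_t\varphi=\kappa^{-1}t^{-n}\int_M\varphi(x)\,\psi_{x,0,t}\,dv_g(x).
\]
By \eqref{Erough}, for $\varphi\ge0$,
\begin{equation}\label{Pi}
\kappa\langle\Scal_g,\Pi_t\varphi\rangle\le t^{-2}\big(E(t)+Ct^{2s}\big)\int\varphi\,dv_g .
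\end{equation}
Under $(M_\tau)$ the right side is at most $Ct^{\tau-2}\int\varphi$. We shall write a multiple of any $\varphi\in\mathcal F_t$ as $\Pi_{t'}\varphi$ plus a small positive remainder, and iterate.

Let $\Gamma$ be large, $t'=t/\Gamma$ and $\varphi\in\mathcal F_t$. We claim that, for $t\le t_0(\Gamma)$,
\begin{equation}\label{appr}
\sum_{i=0}^2t'^{\,i}\,|\bar\nabla^i(\Pi_{t'}\varphi-\varphi)|\le\vartheta\varphi,\qquad\vartheta=C_1\Gamma^{-2},
\end{equation}
with $C_1$ independent of $\Gamma$. To check this at $x_0$, use $\bar g$-normal coordinates at $x_0$, rescaled by $t'$. In them,
\[
\varphi(\xi)=\varphi(0)\big(1+\beta\cdot\xi+O(\Gamma^{-2}|\xi|^2e^{|\xi|/\Gamma})\big),\qquad|\beta|\le1 .
\]
The kernel of $\Pi_{t'}$ and its first two derivatives at the output point $0$ are $O(e^{-c|\xi|})$. As $t\to0$ they converge, locally uniformly in $\xi$ and uniformly in $x_0$, to those of the convolution with $\kappa^{-1}\psi(|\xi|_{g(x_0)})\sqrt{\det g(x_0)}$. This kernel is even and has mass one, so it reproduces affine functions. The claim follows.

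By \eqref{appr}, the function $\varphi_1=(1+2\vartheta)\varphi-\Pi_{t'}\varphi$ satisfies $\vartheta\varphi\le\varphi_1\le3\vartheta\varphi$ and belongs to $\mathcal F_{t'/3}$. Pairing with $\Scal_g$, we obtain
\[
\mathfrak m(t)\le C(t/\Gamma)^{\tau-2}+3C_1\Gamma^{-2}\,\mathfrak m\big(t/(3\Gamma)\big).
\]
Choose $\Gamma$ so that $3C_1\Gamma^{-2}(3\Gamma)^{2-\min\{\tau,s\}}\le\frac12$, and iterate. By \eqref{apr} the remainder tends to zero, so $\mathfrak m(t)\le Ct^{\tau-2}$ for $t\le t_0$. For $t_0\le t\le1$ use \eqref{apr}. This proves $(S_\tau)$.

\medskip\noindent{\bf Necessity for $\tau>2$.} Here $s>1$. Since $(M_2)$ holds, $S^*<\infty$ by the previous step. We show that whenever $s>1$ and $S^*<\infty$,
\begin{equation}\label{lim}
\lim_{t\to0}t^{-2}E(t)=\kappa S^* .
\end{equation}
The upper bound follows from \eqref{Erough}. For the lower bound, note that $\Scal_g$ is now a signed measure and that $\Pi_t\varphi\to\varphi$ uniformly for continuous $\varphi$. So \eqref{Pi} gives $\kappa\Scal_g\le\liminf t^{-2}E(t)$. Finally, $E(t)\le Ct^\tau$ and \eqref{lim} force $S^*\le0$.

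\medskip\noindent{\bf Complete manifolds.} Let $(M,g)$ be smooth and complete, with Ricci curvature bounded below and positive injectivity radius. If $\sup\Scal<\infty$, then $Ric$ is bounded. Anderson's theorem \cite{An} provides harmonic charts of uniform size with uniform $C^1$ bounds on $g$. So $t^{-2}g$ is $Ct$-flat, and Lemmas \ref{L6} and \ref{L1} give $(M_2)$. Conversely, \eqref{first} gives $\liminf t^{-2}E(t)\ge\kappa\Scal(x)$ at every $x$, so $(M_2)$ bounds $\Scal$ above.

\subsection{Optimality of the range}

Let $n\ge3$, $\frac12<s\le2$ and $\beta\in C_c^\infty(1,2)$. On $\R/\mathbb Z=[-\frac12,\frac12]$ put
\[
v(x_1)=\sum_{k\ge k_0}2^{-ks}\beta(2^k|x_1|).
\]
Then $|v|\le\|\beta\|_\infty|x_1|^s$, $|v'|\le C|x_1|^{s-1}$ and $|v''|\le C|x_1|^{s-2}$. Choose a smooth even $f\ge0$ that vanishes near $0$ and has $\int f=\int v'^2$. Let $\Theta$ be the even periodic solution of $\Theta''=\frac34(f-v'^2)$ with $\min\Theta=1$. For large $k_0$ we have $\Theta\le2$. The metric
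\[
g=dx_1^2+\Theta^{4/3}\big(e^{2v}dx_2^2+e^{-2v}dx_3^2\big)+dx_4^2+\dots+dx_n^2
\]
on the torus is of class $\mathcal C^s$. As a distribution,
\[
\Scal_g=-\tfrac83\Theta''/\Theta-2v'^2=-2f/\Theta-2v'^2(1-1/\Theta)\le0 .
\]
Put $\gamma=\frac23\log(\Theta/\Theta(0))=O(|x_1|^{2s})$. After multiplying $x_2,x_3$ by a constant,
\[
g-\delta=2v(dx_2^2-dx_3^2)+2\gamma(dx_2^2+dx_3^2)+O(v^2+\gamma^2).
\]
Apply \eqref{first} and \eqref{upper} at the origin, with $t=2^{-k}$. By symmetry, the first term does not contribute to the linear part of \eqref{first}. The second contributes $-4t^2\int\psi(y)\gamma''(ty_1)\,dy$ to the lower bound for $E(t)$, up to an exponentially small error. Near $0$ we have $-4\gamma''\ge2v'^2/\Theta\ge v'^2$. Therefore
\[
E(t)\ge\big(c\|\beta'\|_2^2-C\|\beta\|_\infty^2-o(1)\big)t^{2s},
\]
with $c,C$ depending only on $n,p$. The bracket is positive if $\beta$ oscillates fast enough. By Lemma \ref{L1}, $(M_\tau)$ then fails for all $\tau>2s$. This completes the proof of Theorem \ref{T2}.\qed

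\section{Existence and non-existence of extremals}

We prove Theorem \ref{T3}. Recall that $B_{opt}=\sup(Y^\tau-K^\tau X^\tau)$; constant functions show that it is positive. If a maximizing sequence has $X$ bounded, normalize it in $L^p$. The compact embedding of $H^{1,p}(M)$ in $L^r(M)$ and lower semicontinuity then produce an extremal function. So, for existence, it suffices to exclude $X\to\infty$.

\medskip\noindent{\bf (a)} As $X\to\infty$, $(M_{\tau'})$ gives $Y^\tau-K^\tau X^\tau\le CX^{\tau-\tau'}\to0<B_{opt}$.

\medskip\noindent{\bf (b)} Note that $b=2\kappa K^2\xi_0^2/q$. By \eqref{JXY} and \eqref{lim}, $\limsup_{X\to\infty}(Y^2-K^2X^2)\le bS^*$. This gives an extremal function if $B_{opt}>bS^*$.

To prove $B_{opt}\ge bS^*$, we may assume $S^*>0$. Take $u_t$ with $J_{t^{-2}g}(u_t)/\mu_0=1-(\kappa S^*+o(1))t^2$. Then $tY\ge c$, so $(M_2)$ gives $KX/Y\ge1-o(1)$. Now \eqref{JXY} forces $tX\to\xi_0$ and $(KX/Y)^q\le1-(\kappa S^*+o(1))t^2$. Hence $Y^2-K^2X^2\ge bS^*-o(1)$.

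\medskip\noindent{\bf (c)} Take a smooth metric $g_0$ on $M$ that is flat near a point. For small $\eta>0$, the metric $\eta^{-2}g_0$ contains a Euclidean unit ball $B_1$. Choose a radial $S_0\in C_c^\infty(B_1)$ with mean zero and a unique, nondegenerate global maximum. Then $S_0=-2(n-1)\Delta f$ for some $f\in C_c^\infty(B_1)$. Put
\[
g=e^{2\eta f}\eta^{-2}g_0 .
\]
We have $\Scal_g=\eta S_0+O(\eta^2)$ in $C^2$. So $S^*\asymp\eta$ and, for some point $x_*$,
\begin{equation}\label{peak}
\Scal_g\le S^*-c\eta\min\{d_g(\cdot,x_*)^2,1\}.
\end{equation}
We show that, for small $\eta$, every non-zero $u$ satisfies $Y^2-K^2X^2<bS^*$.

The metric $g_0$ satisfies $(M_2)$. After scaling and multiplying by $e^{2\eta f}=1+O(\eta)$, we get $Y^2-K^2X^2\le C\eta X^2+C\eta^2$. This is less than $bS^*$ if $X\le X_0$, for a small $X_0$ independent of $\eta$.

If $X\ge X_0$, put $t=\xi_0/X\le\xi_0/X_0$. Each point is the origin of a chart of radius $\eta^{-1/2}$ in which $g(0)=\delta$, $\partial g(0)=0$ and $|\partial^2g|\le C\eta$. It is obtained from normal coordinates of $\eta^{-2}g_0$ by a linear and a quadratic change. So $t^{-2}g$ is $C\eta t^2$-flat. The average of $\min\{d_g(\cdot,x_*)^2,1\}$ against $\psi_{x,z,t}$ is at least $ct^2$, wherever $x$ lies. Lemma \ref{L6} and \eqref{peak} therefore give
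\[
E(t)\le\kappa S^*t^2-c\eta t^4+C\eta^2t^4,
\]
with constants independent of $\eta$. By \eqref{JXY},
\[
Y^2-K^2X^2\le bS^*-c\eta t^2+C\eta^2t^2<bS^*
\]
for small $\eta$. Since $B_{opt}\ge bS^*$ by (b), we conclude that $B_{opt}=bS^*$ and that no function attains it.\qed

\end{document}
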